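\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Bimatrix Games of Rank Three Exceed\\ the Quint--Shubik Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan and Theobald (2010) asked how many Nash equilibria a
non-degenerate $n\times n$ game can have if the sum of its payoff
matrices has a fixed rank.
The best construction so far has $2^n-1$ of them, the number that
Quint and Shubik had conjectured to be maximal for all games.
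We show that for every rank $r\ge3$ this number is the maximum if and
only if $n\le5$.
Large games of rank three can have more than $2.214^n$ Nash equilibria,
and the exponential growth rate for rank~$r$ converges to that of
unrestricted games.
We also extend the stable-set bound of Ickstadt, Theobald, and
von Stengel from simplices to products of simplices.
This limits games with one dual cyclic best-response polytope to
$O(2.56^n)$ equilibria, exponentially fewer than that polytope has
vertices.
Whether $2^n-1$ can be exceeded in rank one or two remains open.
\end{abstract}

\section{Introduction}

A bimatrix game $(A,B)$ is zero-sum if $A+B$ vanishes.
\citet{KT} proposed to measure the distance from this case by the
matrix rank of $A+B$, called the \emph{rank} of the game.
A non-degenerate zero-sum game has a single Nash equilibrium, whereas
a general game may have exponentially many.
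This paper studies how many are possible if the rank is fixed and the
game grows.
We show that rank three already allows exponentially more Nash
equilibria than the $2^n-1$ of the $n\times n$ coordination game.
All counts refer to non-degenerate games.

Without a restriction on the rank, $2^n-1$ was conjectured to be the
maximum by \citet{QS97}.
This is correct up to $n=4$ \citep{Keiding,MP} and, by the
\emph{stable-set bound} of \citet{ITvS25}, also for $n=5$.
It fails from $n=6$ on, where \citet{vS99} found games with on the order of
$(1+\sqrt2)^n/\sqrt n$ equilibria.
The Upper Bound Theorem for polytopes limits the base of the
exponential to $\sqrt{27/4}\approx2.598$ \citep{Keiding}.

For fixed rank, \citet[Open Problem~9]{KT} left open even whether the
number of equilibria is polynomial.
It is not: \citet{vS12} gave games of rank one with $2^n-1$ Nash
equilibria, see also \citet{AGMSvS}.
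He asked whether rank one permits more.
We know of no earlier construction, in any fixed rank, with a base
larger than~$2$.

We answer this question for every rank $r\ge3$
(Theorem~\ref{t:main}).
There is a $6\times6$ game of rank at most three with at least 71 Nash
equilibria, and the Quint--Shubik bound holds for rank~$r$ exactly when
$n\le5$.
The base $\lambda_r$ of the exponential growth exists for each~$r$,
with $\lambda_3>2.214$ and $\lambda_r\ge1+\sqrt2-O(1/r^2)$.
Moreover, $\lambda_r$ tends to the base for unrestricted games,
whatever its value is (Corollary~\ref{c:limit}).

Like \citet{ITvS25}, we treat equilibria as vertices of two labeled
polytopes.
The rank is not visible in the face lattices of these polytopes.
It is visible in their slack vectors, whose scalar product is a bilinear
form of rank at most $r+2$ (Lemma~\ref{l:slack}).
We take two polytopes of polynomials for which this scalar product is a
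sum of residues.
By the residue theorem it equals one further residue, at a pole of order
$r+2$, and this bounds the rank.
Of the equilibria of \citet{vS99}, our games retain those whose bit
strings stay close to balanced from left to right.

The stable-set bound tells us how much can be expected from such
strings.
It separates the equilibria into two classes by their index, and allows
each class at most one vertex of any simplex face.
On its own it saves at most a factor of order~$n$, because a graph of
degree $n$ has large stable sets.
We prove a version that applies to many simplices at once and whose
savings multiply (Theorem~\ref{t:product}).
If one polytope is dual cyclic of even dimension~$n$ and the other is
arbitrary, it gives fewer than $2.1\cdot2.56^n$ equilibria
(Corollary~\ref{c:gale}), in any rank.

We do not settle the case of rank one that \citet{vS12} asked about,
nor that of rank two.
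For rank one our count has base exactly~$2$.
We do show that in either rank a single counterexample would yield
counterexamples by an exponential margin.
We do not determine any $\lambda_r$ exactly.

Our product of games in Theorem~\ref{t:nest} is a block version of the
matrices of \citet{vS12}, and its polytopes are close to the deformed
products of \citet{AZ}.
Describing vertices by lattice paths when the data are of very different
magnitude follows \citet{AGK}.
Obtaining orthogonality from residues is familiar from the duality of
Goppa codes.
The proof of Theorem~\ref{t:product} combines the lowest vertices of
faces, as in \citet{Kalai}, with a probabilistic argument for set pairs
due to \citet{Tuza}.
The strings of \citet{vS99} also arise for sparse polynomial systems
\citep{BSS}.
\citet{ITvS26} show that their number is optimal for games from dual
cyclic polytopes with four or six rows and an even number of columns.
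The Quint--Shubik bound is valid when both players have the same payoffs
\citep{QS02}.
Rank three is also known to make finding an equilibrium PPAD-hard
\citep{Mehta}.

Section~\ref{s:prelim} fixes notation and collects the results that we
cite.
Section~\ref{s:slack} expresses the rank in terms of slack vectors, and
Section~\ref{s:nest} multiplies games without increasing their rank.
The product form of the stable-set bound is the subject of
Section~\ref{s:stable}.
Section~\ref{s:three} constructs the games of rank three and higher.

\section{Preliminaries on games and their polytopes}
\label{s:prelim}

We write $[k]=\{1,\ldots,k\}$, and $\0$ and $\1$ for the column vectors
of zeros and ones.
Let $(A,B)$ be an $m\times n$ game, where $A$ holds the payoffs of the
row player and $B$ those of the column player.
The game is \emph{non-degenerate} if no mixed strategy with $k$ positive
entries has more than $k$ pure best responses.
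This requires $A$ and $B$ each to avoid a fixed set of measure zero.
Best responses do not change when a constant is added to a column
of~$A$ or to a row of~$B$.

If all payoffs are positive, the \emph{best-response polytopes} are
\[
P=\{x\in\R^m\mid x\ge\0,\ B\T x\le\1\},\qquad
Q=\{y\in\R^n\mid Ay\le\1,\ y\ge\0\}.
\]
In both, the inequalities are numbered $1,\ldots,m+n$ as written, and
the \emph{labels} of a point are the numbers of its tight inequalities.
An \emph{equilibrium} is a pair $(x,y)\in P\times Q$ that carries all
labels.
Apart from $(\0,\0)$, the equilibria are the Nash equilibria up to
scaling.
So a game with $k$ equilibria has $k-1$ Nash equilibria, and we use this
way of counting for arbitrary payoffs.

In a non-degenerate game, $P$ and $Q$ are simple, with exactly $m$ and
$n$ labels at each vertex, respectively.
Every equilibrium is a pair of vertices with complementary label sets
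\citep[Section~3]{ITvS25}.
Its \emph{string} is the word of length $m+n$ with a $1$ for each label
of $x$ and a $0$ for each label of~$y$.

Let $E_r(n)$ be the largest number of equilibria of a non-degenerate
$n\times n$ game of rank at most~$r$.
Then $E(n)=E_n(n)$ is the unrestricted maximum.
The following theorem is due to \citet{Keiding} and \citet{MP} for
$n=4$, and to \citet{ITvS25} for $n=5$.

\begin{theorem}
\label{t:five}
$E(n)=2^n$ for $n\le5$.
\end{theorem}

\section{Slack vectors and rank}
\label{s:slack}

It is convenient to replace each polytope by the linear span of its
slack vectors.

\begin{definition}
A \emph{slack pair} of format $m\times n$ consists of subspaces $V$ and
$W$ of $\R^{m+n}$ of dimensions $m+1$ and $n+1$.
Its \emph{pairing rank} is the rank of the bilinear form $s\T t$ on
$V\times W$.
A set $F\subseteq[m+n]$ of size $m$ is \emph{regular} if
\begin{itemize}
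\item[(i)] the vectors in $V$ that vanish on $F$ form a line, spanned by
a vector that is positive outside~$F$, and
\item[(ii)] the vectors in $W$ that vanish outside $F$ form a line,
spanned by a vector that is positive on~$F$.
\end{itemize}
\end{definition}

Regularity asks for two matrices to have full rank and for some strict
inequalities.
It is therefore preserved by small perturbations of $V$ and~$W$.
It is also preserved when coordinates are multiplied by positive numbers.

The slack pair of a game $(A,B)$ is
\begin{equation}
\label{VW}
\begin{aligned}
V&=\{(x,\ \1v-B\T x)\mid x\in\R^m,\ v\in\R\},\\
W&=\{(\1u-Ay,\ y)\mid y\in\R^n,\ u\in\R\}.
\end{aligned}
\end{equation}
In the coordinates $(x,v)$ and $(y,u)$, the form $s\T t$ has the matrix
\begin{equation}
\label{border}
\begin{bmatrix}-(A+B)&\1\\ \1\T&0\end{bmatrix}.
\end{equation}
Hence a game of rank at most $r$ has pairing rank at most $r+2$.
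If the game is non-degenerate with positive payoffs and $(x,y)$ is an
equilibrium, then the label set of $x$ is regular, because the tight
inequalities at $x$ and at $y$ are linearly independent.
The next lemma is a converse.

\begin{lemma}
\label{l:slack}
Suppose that a slack pair of format $m\times n$ has pairing rank at most
$r+2$ and $k\ge1$ regular sets.
Then there is a non-degenerate $m\times n$ game of rank at most $r$ with
at least $k$ equilibria.
\end{lemma}

\begin{proof}
Permute the coordinates so that $[m]$ is regular.
Multiplying a coordinate by $d>0$ in $V$ and by $1/d$ in $W$ does not
change $s\T t$.
We can therefore assume that the two lines for $[m]$ are spanned by
$(\0,\1)\in V$ and $(\1,\0)\in W$.
The projection of $V$ to the first $m$ coordinates has a one-dimensional
kernel, so it is onto.
The same holds for the projection of $W$ to the last $n$ coordinates.
Thus $V$ and $W$ have the form (\ref{VW}) for some $A$ and~$B$.

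Adding constants to the columns of $A$ or the rows of $B$ leaves $V$ and
$W$ unchanged.
We use this to make the first row, and then also the first column, of
$A+B$ equal to zero.
The first row and the first column of (\ref{border}) are now unit
vectors, which can be used to clear its last column and last row.
So (\ref{border}) has rank $\rank(A+B)+2$, and $\rank(A+B)\le r$.

Next, replace $(A,B)$ by $(A+\Xi,B-\Xi)$ for a small generic
matrix~$\Xi$.
This keeps the rank and the $k$ regular sets, and makes the game
non-degenerate.
Let $F\ne[m]$ be regular, with nonnegative spanning vectors
$(x,\1v-B\T x)$ and $(\1u-Ay,y)$.
Then $x\ne\0$ and $y\ne\0$.
The two vectors have disjoint supports, so $x$ and $y$ use only best
responses to each other and define a Nash equilibrium.
Its supports determine~$F$, so these $k-1$ Nash equilibria are distinct.
\end{proof}

\section{Products of games of the same rank}
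\label{s:nest}

Placing two games with positive payoffs along the diagonal multiplies
their numbers of equilibria but adds their ranks.
The increase in rank can be avoided.

\begin{theorem}
\label{t:nest}
$E_r(n+n')\ge E_r(n)\,E_r(n')$ for all $r,n,n'\ge1$.
\end{theorem}

\begin{proof}
Let $(A,B)$ and $(A',B')$ attain $E_r(n)$ and $E_r(n')$.
Write $A+B=GH\T$ and $A'+B'=G'{H'}\T$, where all four factors have $r$
columns.

We first make the payoffs positive.
Let $g$ and $h$ be the first columns of $G$ and~$H$.
Add $\1(\alpha h+\frac12\alpha^2\1)\T$ to $A$ and
$(\alpha g+\frac12\alpha^2\1)\1\T$ to~$B$.
Best responses are unchanged, and all payoffs are positive if $\alpha$ is
large.
The factorization of $A+B$ stays valid with $g+\alpha\1$ and
$h+\alpha\1$ in place of $g$ and~$h$.
Treat $(A',B')$ in the same way.

For $\tau>0$, let
\[
\hat A=\begin{bmatrix}A&\tau\,G{H'}\T\\0&\tau^2A'\end{bmatrix},\qquad
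\hat B=\begin{bmatrix}B&0\\ \tau\,G'H\T&\tau^2B'\end{bmatrix}.
\]
Then
\[
\hat A+\hat B=
\begin{bmatrix}G\\ \tau G'\end{bmatrix}
\begin{bmatrix}H\\ \tau H'\end{bmatrix}\T
\]
has rank at most~$r$.
Write the strategies of the two players as $(x,\tau^{-2}x')$ and
$(y,\tau^{-2}y')$.
The payoff vectors against them are
\[
(B\T x+\tau^{-1}H{G'}\T x',\ {B'}\T x')
\quad\text{and}\quad
(Ay+\tau^{-1}G{H'}\T y',\ A'y').
\]
So, up to positive scaling of coordinates, the slack pair of
$(\hat A,\hat B)$ converges for $\tau\to\infty$ to that of the
block-diagonal game.
The polytopes of that game are $P\times P'$ and $Q\times Q'$.
Each choice of one equilibrium of $(A,B)$ and one of $(A',B')$ gives a
regular set for it.
These sets remain regular for large~$\tau$, and Lemma~\ref{l:slack}
applies.
\end{proof}

Because $E_r(1)=2$, the theorem gives $E_r(n)\ge2^n$, which is the
result of \citet{vS12}.

\begin{corollary}
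\label{c:limit}
For $r\ge1$, the limits $\lambda_r=\lim_n E_r(n)^{1/n}$ and
$\lambda=\lim_nE(n)^{1/n}$ exist, and
\begin{itemize}
\item[\rm(a)] $E_r(n)\le\lambda_r^n$ for all $n$,
\item[\rm(b)] $\lambda_1\le\lambda_2\le\cdots$ and
$\lim_r\lambda_r=\lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
An equilibrium is determined by its string, so $E_r(n)\le E(n)\le4^n$.
Theorem~\ref{t:nest} also applies to~$E$, by taking $r=n+n'$.
By Fekete's lemma, the limits exist and equal the suprema over~$n$, which
shows~(a).
For (b), note that $\lambda\ge\lambda_r\ge E_r(r)^{1/r}=E(r)^{1/r}$.
\end{proof}

By (a), one game of rank $r$ that violates the Quint--Shubik bound
implies $\lambda_r>2$.
Conversely, a bound of the form $2^{n+o(n)}$ for rank~$r$ would imply
the exact bound.

\section{A product form of the stable-set bound}
\label{s:stable}

\citet{ITvS25} derive from the stable-set bound that a simplex face of
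$P$ has at most two equilibrium vertices.
They also note the reason as seen in~$Q$: the partners of these vertices
lie on one edge.
For a generic linear function on~$Q$, one partner is then the lowest and
the other the highest point of that edge.
We apply this observation to faces of higher dimension.
Let
\[
\psi(1)=1,\qquad \psi(k)=2\sqrt{k-1}\quad\text{for }k\ge2 .
\]
Note that $\psi(k)<k$ for $k\ge3$.

\begin{theorem}[Product bound]
\label{t:product}
In a non-degenerate $m\times n$ game, let $D,C_1,\ldots,C_l$ be pairwise
disjoint sets of labels with $|D|=n-l$ and all $C_i$ non-empty.
There are at most $\prod_i\psi(|C_i|)$ equilibria $(x,y)$ where $y$ has
the labels in $D$ and one label from each~$C_i$.
\end{theorem}

\begin{proof}
Sets $C_i$ with one element can be merged into~$D$, so let
$k_i=|C_i|\ge2$.
Let $Y$ be the set of the vertices $y$ in question, and let $c_i(y)$ be
the label of $y$ in~$C_i$.
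Fix a linear function that takes distinct values on the vertices of~$Q$.
Let $U(y)$ be the set of those $i$ for which the function increases along
the edge that leaves $y$ by dropping the label $c_i(y)$.

Independently for each $i$, pick each element of $C_i$ with probability
$1/(2k_i-2)$, and nothing with the remaining probability.
Let $\Phi$ be the face of $Q$, possibly empty, that is defined by $D$ and
the picked labels.
Say that $y$ is \emph{low} if $c_i(y)$ is picked for all $i\notin U(y)$,
and $c_i(y)$ or nothing is picked for all $i\in U(y)$.
Then $y\in\Phi$, and the function increases along all edges of $\Phi$
at~$y$.
So $y$ is the unique minimum on~$\Phi$, and at most one $y\in Y$ is low.
Define \emph{high} in the same way with $U(y)$ and its complement
exchanged.
At most one $y\in Y$ is high.

The probability of picking $c_i(y)$ or nothing is
$1-(k_i-1)/(2k_i-2)=\frac12$.
Hence, whatever $U(y)$ is,
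\[
\Pr(y\text{ is low})\cdot\Pr(y\text{ is high})
=\prod_i\frac1{4(k_i-1)}=\prod_i\psi(k_i)^{-2}.
\]
The inequality of the arithmetic and geometric means gives
\[
1\ \ge\ \sum_{y\in Y}\frac{\Pr(y\text{ is low})+\Pr(y\text{ is high})}2
\ \ge\ |Y|\,\prod_i\psi(k_i)^{-1}. \qedhere
\]
\end{proof}

Let $n$ be even.
A string with $n$ ones and $n$ zeros is \emph{Gale even} if it has the
form $w$ or $1\,w\,1$, where $w$ is a concatenation of blocks $11$
and~$0$.
These strings describe the vertices of the dual cyclic $n$-polytope with
$2n$ facets \citep{Gale}.
Their number has order $(27/4)^{n/2}/\sqrt n$.

\begin{corollary}
\label{c:gale}
Let $n$ be even, and put the labels of a non-degenerate $n\times n$ game
in any order.
Fewer than $2.1\cdot2.56^n$ equilibria have a Gale even string.
In particular, this bounds the number of all equilibria if $P$ is dual
cyclic.
\end{corollary}

\begin{proof}
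Group the strings of the form $w$ by the set $D$ of positions of their
second, fourth, \dots, $n$th zero.
These positions cut the string into $n/2$ pieces and a final run of
blocks~$11$.
The $i$th piece consists of $j_i$ blocks $11$ and one zero, which has
$j_i+1$ possible positions.
By Theorem~\ref{t:product}, the group contains at most
$\prod_i\psi(j_i+1)$ equilibria.
The sum over all groups is the coefficient of $z^{n/2}$ in
\[
\frac{\Psi(z)^{n/2}}{1-z},\qquad\text{where}\quad
\Psi(z)=1+2\sum_{j\ge1}\sqrt j\,z^j .
\]
For the strings $1\,w\,1$ we obtain the coefficient of $z^{n/2-1}$.
All coefficients are nonnegative, so for $0<z<1$ the total is at most
$\frac{1+z}{1-z}\,(\Psi(z)/z)^{n/2}$.
For $z=0.35$ we have $\frac{1+z}{1-z}<2.1$ and $\Psi(z)<2.293$, and hence
$\Psi(z)/z<2.56^2$.
\end{proof}

Thus most Gale even strings have to be given up.
The following ones are kept by \citet{vS99}.

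\begin{definition}
A string with $n$ ones and $n$ zeros is a \emph{swap string} if it has
the form $w$ or $10\,w\,01$, where $w$ is a concatenation of blocks
$11$, $00$, and $0110$.
In the first case it is called \emph{plain}.
We read a swap string as a sequence of $n$ pairs of bits.
Its \emph{height} $h_i$ is the number of pairs $11$ minus the number of
pairs $00$ among the first $i$ pairs.
\end{definition}

Note that $h_0=h_n=0$, and that the first $i$ pairs contain $i+h_i$ ones
and $i-h_i$ zeros.

\section{Games of rank three}
\label{s:three}

We now realize the swap strings of bounded height in games of bounded
rank.

\begin{theorem}
\label{t:main}
Let $r\ge3$.
\begin{itemize}
\item[\rm(a)] $E_r(n)=2^n$ for $n\le5$, and $E_r(n)\ge\frac98\,2^n$ for
$n\ge6$.
\item[\rm(b)] $\lambda_3\ge\mu$, where $\mu=2.2143\ldots$ is the
positive root of $\mu^3=4\mu+2$.
\item[\rm(c)] If $r$ is odd and $c=\cos\frac{\pi}{r+2}$, then
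$\lambda_r\ge c+\sqrt{1+c^2}$.
\end{itemize}
\end{theorem}

The proof has three steps: we define a slack pair, bound its pairing
rank, and find its regular sets.

Let $r=2\rho-1$ be odd and positive, let $n$ be even, and fix integers
$\eta_1,\ldots,\eta_n$.
For a large number $\tau$ and $i\in[n]$, let $z_i=\tau^i$ and
\[
\gamma_i=r+2+2\sum_{j\ne i}\frac{z_i}{z_i-z_j},\qquad
a_i=\frac{\gamma_i}2+\eta_i,\qquad
b_i=\frac{\gamma_i}2-\eta_i,
\]
\[
w_i=z_i^{-(r+3)}\prod_{j\ne i}(z_i-z_j)^{-2}>0 .
\]
For real polynomials $p$ and $q$ of degree at most~$n$, define vectors
$s(p)$ and $t(q)$ in $\R^{2n}$ by
\begin{equation}
\label{st}
\begin{aligned}
s_{2i-1}&=a_i\,p(z_i)-z_i\,p'(z_i),\qquad &
t_{2i-1}&=w_i\,q(z_i),\\
s_{2i}&=p(z_i), &
t_{2i}&=w_i\,\bigl(b_i\,q(z_i)-z_i\,q'(z_i)\bigr).
\end{aligned}
\end{equation}
Let $V$ and $W$ be the spaces of all $s(p)$ and all $t(q)$.
A nonzero polynomial of degree at most $n$ cannot have $n$ double roots,
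so both spaces have dimension $n+1$.

\begin{lemma}
\label{l:residue}
The pairing rank of $(V,W)$ is at most $r+2$.
\end{lemma}

\begin{proof}
The rational function
\[
f(z)=\frac{p(z)\,q(z)}{z^{r+2}\,\prod_{j}(z-z_j)^2}
\]
vanishes at infinity to order at least $r+2\ge2$, so its residues at
$0,z_1,\ldots,z_n$ sum to zero.
Let $f_i(z)=z^{-(r+2)}\prod_{j\ne i}(z-z_j)^{-2}$.
Then $f_i(z_i)=z_iw_i$ and $f_i'(z_i)=-\gamma_iw_i$.
Since $\gamma_i=a_i+b_i$, the residue at $z_i$ is
\[
(p\,q\,f_i)'(z_i)
=w_i\,\bigl(z_i\,p'q+z_i\,p\,q'-\gamma_i\,p\,q\bigr)(z_i)
=-s_{2i-1}t_{2i-1}-s_{2i}t_{2i}.
\]
Hence $s(p)\T t(q)$ is the residue of $f$ at~$0$.
It depends on $p$ only through the coefficients of
$1,z,\ldots,z^{r+1}$.
\end{proof}

Call a swap string \emph{admissible} if for all $i\in[n]$
\begin{equation}
\label{adm}
|h_{i-1}-\eta_i|\le\rho,
\qquad\text{and}\qquad
|h_{i-1}-\eta_i|\le\rho-1\ \text{ if its $i$th pair is }10 .
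\end{equation}

\begin{lemma}
\label{l:regular}
If $\tau$ is sufficiently large, then the set of positions of the ones in
any admissible string is regular for $(V,W)$.
\end{lemma}

\begin{proof}
There are finitely many strings, so it suffices to consider one of them.
Let $F$ be its set of ones, and let $K_i=i+h_i$ be the number of ones in
its first $i$ pairs.
Let $\sigma_1\le\cdots\le\sigma_n$ list each $z_i$ as often as the $i$th
pair contains a one.
We write
\[
p(z)=\sum_{k=0}^n p_k\,\frac{z^k}{\sigma_1\cdots\sigma_k}
\]
and use $p_0,\ldots,p_n$ as coordinates on~$V$.

Fix $i$.
The quotient $z_i/\sigma_k$ is at least $\tau$ for $k\le K_{i-1}$, equal
to $1$ for $K_{i-1}<k\le K_i$, and at most $1/\tau$ for $k>K_i$.
So the numbers $z_i^k/(\sigma_1\cdots\sigma_k)$ have a common value $M_i$
for $K_{i-1}\le k\le K_i$, and are at most $M_i/\tau$ for all other~$k$.
Also, $\gamma_i\to r+2+2(i-1)$ as $\tau\to\infty$.
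With $K=K_{i-1}$ and
\[
\kappa=\lim_{\tau\to\infty}(a_i-K)=\rho+\tfrac12-(h_{i-1}-\eta_i),
\]
the linear forms $s_{2i-1}/M_i$ and $s_{2i}/M_i$ therefore converge to
\begin{equation}
\label{limit}
\sum_{j=0}^{K_i-K}(\kappa-j)\,p_{K+j}
\qquad\text{and}\qquad
\sum_{j=0}^{K_i-K}p_{K+j}\,.
\end{equation}
By (\ref{adm}), $\kappa>0$, and $\kappa>1$ if the $i$th pair is~$10$.

Set those forms in (\ref{limit}) to zero that correspond to a one in the
$i$th pair.
In each of the four cases, this determines $p_{K+1},\ldots,p_{K_i}$
uniquely from~$p_K$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\text{pair}&\text{solution}&\text{values of the two forms}\\\hline
00&\text{no equation}&\kappa\,p_K\,,\quad p_K\\
01&p_{K+1}=-p_K&p_K\,,\quad0\\
10&p_{K+1}=-\frac{\kappa}{\kappa-1}\,p_K&0\,,\quad-\frac1{\kappa-1}\,p_K\\
11&p_{K+1}=-2p_K\,,\ \ p_{K+2}=p_K&0\,,\quad0
\end{array}
\]
So the $n$ limit equations for $F$ have a one-dimensional solution space,
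parametrized by~$p_0$.
Let $p_0=1$ if the string is plain and $p_0=-1$ otherwise.
The sign changes from $p_{K_{i-1}}$ to $p_{K_i}$ exactly at the pairs
$01$ and~$10$.
By the form of a swap string, $p_{K_{i-1}}$ is therefore negative if the
$i$th pair is $10$ and positive otherwise.
The last column of the table shows that all limit forms outside $F$ are
positive.
Full rank and strict inequalities persist for large~$\tau$, which proves
condition~(i) of regularity.

For condition~(ii), the coordinates of $t(q)$ have to vanish at the zeros
of the string.
By (\ref{st}), a pair $01$ requires $q(z_i)=0$, and a pair $10$ requires
$b_i\,q(z_i)-z_i\,q'(z_i)=0$.
These are the equations that the same pairs impose on~$p$, with $b_i$ in
place of~$a_i$.
The pairs $11$ and $00$ exchange their roles.
So the argument above applies with $-h_i$ and $-\eta_i$ in place of $h_i$
and~$\eta_i$, and (\ref{adm}) is invariant under this change.
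\end{proof}

By Lemmas~\ref{l:slack}, \ref{l:residue}, and~\ref{l:regular}, $E_r(n)$
is at least the number of admissible strings, for any choice of
the~$\eta_i$.
It remains to count them.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (a), take $r=3$, so that $\rho=2$, and let $n=6$ and all $\eta_i=0$.
There are $20+30+12+1=63$ plain swap strings, sorted by their number of
blocks $0110$.
Exactly four of them violate (\ref{adm}), namely
\[
11\,11\,11\,00\,00\,00,\qquad 11\,11\,0110\,00\,00,
\]
and the two strings obtained from these by exchanging the blocks $11$
and~$00$.
There are $6+6+1=13$ swap strings $10\,w\,01$, and all are admissible.
Hence $E_3(6)\ge72=\frac98\,2^6$.
Theorem~\ref{t:nest} with $E_3(1)=2$ extends this to all $n\ge6$.
For $n\le5$, we have $2^n\le E_r(n)\le E(n)=2^n$ by
Theorems~\ref{t:nest} and~\ref{t:five}.

For (b) and (c), choose $\eta_i\in\{0,1\}$ with
$\eta_i\equiv i-1+\rho\pmod2$.
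Call the integers $-\rho+1,\ldots,\rho$ \emph{inner} heights.
We claim that a plain swap string is admissible if all its heights lie in
$\{-\rho,\ldots,\rho+1\}$ and its blocks $0110$ occur only at inner
heights.
If the $i$th pair starts a block, then $h_{i-1}\equiv i-1\pmod 2$.
So $h_{i-1}-\eta_i$ has the parity of~$\rho$.
Its absolute value is at most $\rho+1$, and hence at most~$\rho$.
Otherwise the $i$th pair is $10$, and $h_{i-1}$ is an inner height with
$h_{i-1}\equiv i\pmod2$.
Then $h_{i-1}-\eta_i$ has the parity of $\rho-1$.
Its absolute value is at most $\rho$, and hence at most $\rho-1$.
This proves the claim.

These strings are the closed walks of length $n$ from node~$0$ in the
following digraph.
Its nodes $-\rho,\ldots,\rho+1$ form a path with arcs in both directions,
and each inner node lies on a cycle of length two through an extra node.
The digraph is strongly connected and has period two.
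By the Perron--Frobenius theorem, the number of these walks for even $n$
has order $\mu^n$, where $\mu$ is the eigenvalue with a positive
eigenvector~$v$.
Therefore $\lambda_r\ge\mu$.
The entry of $v$ at the extra node for $h$ is $v_h/\mu$, so the
eigenvector equations are
\begin{equation}
\label{eig}
\mu\,v_h=v_{h-1}+v_{h+1}+v_h/\mu\qquad\text{for inner }h,
\end{equation}
together with $\mu\,v_{-\rho}=v_{-\rho+1}$ and
$\mu\,v_{\rho+1}=v_\rho$.

For $r=3$, take
$(v_{-2},\ldots,v_3)=(1,\ \mu,\ \mu^2-2,\ \mu^2-2,\ \mu,\ 1)$.
All equations hold if $(\mu^2-\mu-1)(\mu^2-2)=\mu^2$, that is, if
\[
(\mu-1)(\mu^3-4\mu-2)=0 .
\]
For the root $\mu=2.2143\ldots$, the vector $v$ is positive.
This proves~(b).

For (c), keep only the $r+1$ inner nodes and their cycles.
Then (\ref{eig}) has to hold with $v_{-\rho}=v_{\rho+1}=0$.
A solution that is positive on the inner nodes is
$v_h=\sin\frac{\pi(h+\rho)}{r+2}$, with $\mu-1/\mu=2c$.
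Hence $\lambda_r\ge c+\sqrt{1+c^2}$.
\end{proof}

For $r=1$, the eigenvector is $(1,2,2,1)$ with $\mu=2$, so these strings
reach the growth rate of the Quint--Shubik bound but do not exceed it.

\small
\begin{thebibliography}{99}

\bibitem[Adsul et~al.(2021)]{AGMSvS}
Adsul, B., J. Garg, R. Mehta, M. Sohoni, and B. von Stengel (2021).
Fast algorithms for rank-1 bimatrix games.
\emph{Operations Research} 69, 613--631.

\bibitem[Allamigeon, Gaubert, and Katz(2011)]{AGK}
Allamigeon, X., S. Gaubert, and R.~D. Katz (2011).
The number of extreme points of tropical polyhedra.
\emph{Journal of Combinatorial Theory, Series A} 118, 162--189.

\bibitem[Amenta and Ziegler(1999)]{AZ}
Amenta, N., and G.~M. Ziegler (1999).
Deformed products and maximal shadows of polytopes.
\emph{Contemporary Mathematics} 223, 57--90.

\bibitem[Bihan, Santos, and Spaenlehauer(2018)]{BSS}
Bihan, F., F. Santos, and P.-J. Spaenlehauer (2018).
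A polyhedral method for sparse systems with many positive solutions.
\emph{SIAM Journal on Applied Algebra and Geometry} 2, 620--645.

\bibitem[Gale(1963)]{Gale}
Gale, D. (1963).
Neighborly and cyclic polytopes.
\emph{Proceedings of Symposia in Pure Mathematics} 7, 225--232.

\bibitem[Ickstadt, Theobald, and von Stengel(2025)]{ITvS25}
Ickstadt, C., T. Theobald, and B. von Stengel (2025).
A stable-set bound and maximal numbers of Nash equilibria in bimatrix games.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0809;
arXiv:2411.12385.

\bibitem[Ickstadt, Theobald, and von Stengel(2026)]{ITvS26}
Ickstadt, C., T. Theobald, and B. von Stengel (2026).
Equilibrium numbers in non-square bimatrix games.
arXiv:2609.24878.

\bibitem[Kalai(1988)]{Kalai}
Kalai, G. (1988).
A simple way to tell a simple polytope from its graph.
\emph{Journal of Combinatorial Theory, Series A} 49, 381--383.

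\bibitem[Kannan and Theobald(2010)]{KT}
Kannan, R., and T. Theobald (2010).
Games of fixed rank: a hierarchy of bimatrix games.
\emph{Economic Theory} 42, 157--173.

\bibitem[Keiding(1997)]{Keiding}
Keiding, H. (1997).
On the maximal number of Nash equilibria in an $n\times n$ bimatrix game.
\emph{Games and Economic Behavior} 21, 148--160.

\bibitem[McLennan and Park(1999)]{MP}
McLennan, A., and I.-U. Park (1999).
Generic $4\times4$ two person games have at most 15 Nash equilibria.
\emph{Games and Economic Behavior} 26, 111--130.

\bibitem[Mehta(2014)]{Mehta}
Mehta, R. (2014).
Constant rank bimatrix games are PPAD-hard.
\emph{Proceedings of the 46th ACM Symposium on Theory of Computing},
545--554.

\bibitem[Quint and Shubik(1997)]{QS97}
Quint, T., and M. Shubik (1997).
A theorem on the number of Nash equilibria in a bimatrix game.
\emph{International Journal of Game Theory} 26, 353--359.

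\bibitem[Quint and Shubik(2002)]{QS02}
Quint, T., and M. Shubik (2002).
A bound on the number of Nash equilibria in a coordination game.
\emph{Economics Letters} 77, 323--327.

\bibitem[Tuza(1987)]{Tuza}
Tuza, Z. (1987).
Inequalities for two set systems with prescribed intersections.
\emph{Graphs and Combinatorics} 3, 75--80.

\bibitem[von Stengel(1999)]{vS99}
von Stengel, B. (1999).
New maximal numbers of equilibria in bimatrix games.
\emph{Discrete and Computational Geometry} 21, 557--568.

\bibitem[von Stengel(2012)]{vS12}
von Stengel, B. (2012).
Rank-1 games with exponentially many Nash equilibria.
arXiv:1211.2405.

\end{thebibliography}

\end{document}
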